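\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{notation}[defi]{Notation}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\Lifts}{\widehat{\mathfrak{L}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Unique lifting for blocks with elementary abelian defect groups}
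\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this article we prove a unique lifting theorem for all algebras derived equivalent to a block with normal elementary abelian defect group. Such an algebra is the reduction of exactly one symmetric order over the Witt vectors satisfying two conditions that hold in every block of the same defect. This extends Eisele's theorem on $\SL_2(p^f)$. It follows that, for blocks with elementary abelian defect groups, Brou\'e's conjecture over the residue field implies the conjecture over the valuation ring. The unique lifting theorem fails for every abelian $p$-group which is not elementary abelian.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$ and let $\OO$ be its ring of Witt vectors. We study to what extent a block of a finite group over $\OO$ is determined by its reduction modulo $p$. Eisele \cite{EisSL2} showed that the blocks of $\OO\SL_2(p^f)$ can be singled out among the lifts of their reductions by ring-theoretic properties. Our aim is to show that this depends on nothing but the defect group being elementary abelian and Brou\'e's conjecture \cite{Broue} holding over $k$. Our main result (Theorem~\ref{thm_main}) concerns an arbitrary $k$-algebra derived equivalent to a block with normal elementary abelian defect group of order $p^d$. It says that this algebra has exactly one lift which is self-dual for a trace form with coefficients of valuation at least $-d$, and whose decomposition map is surjective. The prime, the inertial quotient and the K\"ulshammer--Puig class are arbitrary, and neither the generic fibre nor the form has to be prescribed.

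Every block of defect $d$ satisfies these two conditions. Hence, for blocks with elementary abelian defect groups, Brou\'e's conjecture over $k$ implies Brou\'e's conjecture over $\OO$ (Corollary~\ref{cor_broue}). Moreover, if a block satisfies the conjecture and has such a defect group, then any block Morita equivalent to it over $k$ is Morita equivalent to it over $\OO$ (Corollary~\ref{cor_blocks}). For $\SL_2(p^f)$ itself we obtain Eisele's theorem under weaker hypotheses, also over finite residue fields (Corollary~\ref{cor_sl2}). Section~\ref{sec_limits} shows that the unique lifting theorem is false for all other abelian $p$-groups. We do not know whether its two consequences for blocks hold for all abelian defect groups.

Earlier unique lifting theorems concern particular families, such as the tame blocks in \cite{EisDer,EisQuat}. Rickard \cite{RicSplendid} showed that \emph{splendid} equivalences lift from $k$ to $\OO$; for $\SL_2(p^f)$ such equivalences exist over any complete discrete valuation ring \cite{HLZ}. If the defect group is abelian and the inertial quotient is cyclic and acts freely, then Carlson and Rouquier \cite{CR} show that a derived equivalence with the Brauer correspondent can be replaced by a splendid one. So Corollary~\ref{cor_broue} was known in that case. Recently Zhang and Zhou \cite{ZZ} proved that a block Morita equivalent over $k$ to the algebra of a $p$-group is nilpotent. The integral Donovan theorem announced in \cite{OAI} bounds the number of Morita classes over $\OO$, but does not assert that reduction separates them.

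As in \cite{EisSL2}, we first use derived equivalences to move the problem to a twisted group algebra of $D\rtimes E$, with $D$ the defect group and $E$ the inertial quotient. Our treatment of that algebra is different. We filter a lift so that $p$ has degree $p-1$. The bound on the trace form forces the associated graded ring to come from a semisimple restricted enveloping algebra, and Hochschild's theorem \cite{Hoch} then determines it. Finally we recover the lift from its graded ring by successive approximation, in the manner of Gerstenhaber \cite{Ger}. The obstruction groups do not vanish, and the main point (Lemma~\ref{lemma_key}) is that the obstructions themselves do.

\section{Notation and prerequisites}

From now on $k$ is a perfect field of characteristic $p$, $\OO$ is its ring of Witt vectors and $K$ is the field of fractions of $\OO$. We say so when we need $k$ to be algebraically closed. The valuation $\nu_p$ on $\bar K$ is normalized by $\nu_p(p)=1$. A \emph{trace} on an algebra $A$ is a linear form vanishing on the span $[A,A]$ of the commutators. We write $\ad(x)y=[x,y]=xy-yx$.

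A \emph{lift} of a finite-dimensional $k$-algebra $\bar\Gamma$ is an $\OO$-order $\Gamma$ together with an isomorphism $k\otimes\Gamma\to\bar\Gamma$. We usually treat this isomorphism as an identification.

\begin{defi}
Let $A$ be a semisimple $K$-algebra and $u\in Z(A)^\times$. For an irreducible character $\chi$ of $\bar K\otimes A$ let $u_\chi$ be the scalar by which $u$ acts in the corresponding module, and put $T_u=\sum_\chi u_\chi\cdot\chi$. A full order $\Gamma\subset A$ is \emph{self-dual with respect to $T_u$} if $\Gamma=\{a\in A\mid T_u(a\Gamma)\subseteq\OO\}$.
\end{defi}

A self-dual order determines $u$ up to a unit of its centre, so it determines the numbers $\nu_p(u_\chi)$.

\begin{defi}
We consider the following conditions on an $\OO$-order $\Gamma$, where $d\geq 0$.
\begin{enumerate}
\item[$(\mathrm S_d)$] $K\otimes\Gamma$ is semisimple, and $\Gamma$ is self-dual with respect to some $T_u$ with $\nu_p(u_\chi)\geq -d$ for all $\chi$.
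\item[$(\mathrm D)$] The decomposition map $G_0(K\otimes\Gamma)\to G_0(k\otimes\Gamma)$ between the Grothendieck groups of finitely generated modules is surjective.
\item[$(\mathrm Z)$] $\dim_K Z(K\otimes\Gamma)=\dim_k Z(k\otimes\Gamma)$.
\end{enumerate}
\end{defi}

\begin{remark}\label{rem_blocks}
If $G$ is a finite group, then a block of $\OO G$ of defect $d$ satisfies all three conditions. For $(\mathrm S_d)$ take $u_\chi=\chi(1)/|G|$. Condition $(\mathrm D)$ is \cite[Theorem 33]{Serre}, which does not require $K$ to be a splitting field. Condition $(\mathrm Z)$ holds because the class sums are a basis of the centre over any coefficient ring.
\end{remark}

\section{Eisele's theorem}

We recall the result that we are going to extend.

\begin{thm}[{\cite[Corollaries 6.4 and 7.15]{EisSL2}}]\label{thm_eisele}
Let $k\supseteq\F_{p^f}$ be algebraic over $\F_p$ and let $\bar B$ be a block of $k\SL_2(p^f)$ of maximal defect. Fix a semisimple $K$-algebra $A$ which splits over a totally ramified extension and has $\dim_KZ(A)=\dim_kZ(\bar B)$. Fix also $u\in Z(A)^\times$ with $\nu_p(u_\chi)=-f$ for all $\chi$. Then any two full orders in $A$ which reduce to $\bar B$ and are self-dual with respect to $T_u$ are isomorphic.
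\end{thm}

The orders in this theorem satisfy $(\mathrm S_f)$ and $(\mathrm Z)$. The proof passes to the Brauer correspondent and describes its lifts inside their Wedderburn decomposition. It uses that the decomposition numbers are $0$ or $1$ and that the diagonal Cartan numbers are at most $3$. Neither fact is available for a general inertial quotient.

\section{Moving lifts along derived equivalences}

Here we state the tools from \cite{EisDer,EisSL2} that we need. They rest on Rickard's lifting theorem for tilting complexes \cite{RicLift}.

\begin{defi}
Let $\Lifts(\bar\Gamma)$ be the set of lifts of $\bar\Gamma$ modulo the following relation. Two lifts are equivalent if there is an isomorphism between the orders whose reduction, regarded as an automorphism of $\bar\Gamma$, fixes the isomorphism class of every tilting complex.
\end{defi}

\begin{thm}[{\cite[Theorems 4.2 and 4.3, Corollary 4.6]{EisSL2}}]\label{thm_transfer}\leavevmode
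\begin{enumerate}
\item[(i)] If $\bar\Lambda$ and $\bar\Gamma$ are derived equivalent, then there is a bijection $\Lifts(\bar\Lambda)\to\Lifts(\bar\Gamma)$ under which corresponding orders are derived equivalent.
\item[(ii)] An automorphism of $\bar\Gamma$ whose $\bar k$-linear extension lies in the identity component of $\Aut_{\bar k}(\bar k\otimes\bar\Gamma)$ acts trivially on $\Lifts(\bar\Gamma)$.
\item[(iii)] Let $\Lambda$ and $\Gamma$ be derived equivalent orders with semisimple $K$-spans, and identify the centres of these spans. If $\Lambda$ is self-dual with respect to $T_u$, then $\Gamma$ is self-dual with respect to $T_{u'}$, where $u'_\chi=\pm u_\chi$ for all $\chi$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lemma_invariant}
Each of $(\mathrm S_d)$, $(\mathrm D)$ and $(\mathrm Z)$ is invariant under derived equivalences of $\OO$-orders.
\begin{proof}
A two-sided tilting complex over $\OO$ induces derived equivalences over $K$ and over $k$. These preserve semisimplicity and centres, and the induced isomorphisms of Grothendieck groups commute with the decomposition maps. The rest is Theorem~\ref{thm_transfer}(iii).
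\end{proof}
\end{lemma}

\section{Unique lifting for the algebra $k_\alpha[D\rtimes E]$}

In this section we determine the graded ring attached to a lift of $k_\alpha[D\rtimes E]$, and then show that the graded ring determines the lift.

\begin{notation}
Let $D$ be elementary abelian of order $p^d$, let $E\leq\Aut(D)$ be a $p'$-group, and let $\alpha\in Z^2(E,k^\times)$ be a normalized cocycle such that $k_\alpha E$ is split. We lift $\alpha$ to $\OO^\times$ by Teichm\"uller representatives. Put
\[
\bar\Lambda=k_\alpha[D\rtimes E]=\bigoplus_{g\in E}kD\cdot\hat g .
\]
Choose an $E$-stable complement $V$ of the square of the radical of $kD$ in the radical. Then $V\cong k\otimes_{\F_p}D$ as a $kE$-module, and $kD=S(V)/(x^p\mid x\in V)$. We grade $\bar\Lambda$ by giving $V$ degree one and the $\hat g$ degree zero. If $J$ is the radical of $\bar\Lambda$, then $J^n$ is the sum of the components of degree at least $n$.

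Fix a basis $x_1,\ldots,x_d$ of $V$. The \emph{standard monomials} are the elements $x^a\hat g=x_1^{a_1}\cdots x_d^{a_d}\hat g$ with $0\leq a_i<p$, and we put $|a|=\sum a_i$. Let $t:\bar\Lambda\to k$ be the coefficient of $(x_1\cdots x_d)^{p-1}\hat 1$. This monomial spans the socle of $kD$ and is fixed by $E$, so $t$ is a symmetrizing form.
\end{notation}

\begin{defi}
A lift of $\bar\Lambda$ is \emph{admissible} if it satisfies $(\mathrm S_d)$ and $(\mathrm D)$, or if $C_D(E)=1$ and it satisfies $(\mathrm S_d)$ and $(\mathrm Z)$. We refer to these as case $(\mathrm D)$ and case $(\mathrm Z)$.
\end{defi}

Let $\Lambda$ be any lift. Since $\OO_\alpha E$ is separable, the inclusion of $k_\alpha E$ lifts to an embedding $\OO_\alpha E\subseteq\Lambda$, and $E$ acts on $\Lambda$ by conjugation. Since $p\nmid|E|$, there is an $E$-stable pure sublattice $\hat V\subseteq\Lambda$ reducing to $V$. We call such a choice of $\OO_\alpha E$ and $\hat V$ a \emph{frame}. The standard monomials in lifts of the $x_i$ to $\hat V$ form an $\OO$-basis of $\Lambda$. We denote by $\JJ$ the preimage of $J$ in $\Lambda$.

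\begin{lemma}\label{lemma_low}
Let $\Lambda$ be admissible. For any frame and all $x,y\in\hat V$ we have
\begin{equation}\label{eq_low}
x^p\in p\JJ\qquad\text{and}\qquad[x,y]\in p\JJ .
\end{equation}
If $p$ is odd, then moreover $x^p\in p\hat V+p\JJ^2+p^2\Lambda$.
\begin{proof}
Write the images of $p^{-1}x^p$ and $p^{-1}[x,y]$ in $\bar\Lambda$ as $\sum_gP_g(x)\hat g$ and $\sum_gC_g(x,y)\hat g$, with coefficients in $kD$. A second index will denote a homogeneous component.

Fix $g\neq1$, and write $x'\in V$ for the image of $x-{}^gx$. Divide the identity $[x^p,y]=\sum_{i=0}^{p-1}x^i[x,y]x^{p-1-i}$ by $p$ and reduce modulo $p$. In characteristic $p$ we have $\sum_ix^izx^{p-1-i}=\ad(x)^{p-1}z$, so the coefficient of $\hat g$ gives
\begin{equation}\label{eq_assoc}
-y'\cdot P_g(x)=(x')^{p-1}\cdot C_g(x,y).
\end{equation}
If $x'\notin ky'$, then $(x')^{p-1}\notin y'\cdot kD$, so $C_g(x,y)$ is not a unit. Thus the alternating form $C_{g,0}$ on $V$ vanishes whenever $x'\notin ky'$. The complement of $V^g$ spans $V$, so $V^g$ lies in the radical of this form. If $x'\in ky'$, then $x\in ky+V^g$. It follows that $C_{g,0}=0$.

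The right hand side of \eqref{eq_assoc} therefore lies in $J^p$. Choose $y$ with $y'\neq0$. Comparing degree one gives $P_{g,0}=0$. If $p$ is odd, comparing degree two gives $P_{g,1}=0$. It remains to show that the scalars $C_{1,0}(x,y)$ and $P_{1,0}(x)$ vanish.

We claim that there is a trace $\eps:\Lambda\to\OO$ with $\eps(1)\in\OO^\times$ and $\eps(\JJ)\subseteq p\OO$. The simple $\bar\Lambda$-modules have dimension prime to $p$. So in case $(\mathrm D)$ there is a $K\otimes\Lambda$-module $W$ of dimension prime to $p$, and we take its character. In case $(\mathrm Z)$ the module $\Lambda/[\Lambda,\Lambda]$ is torsion-free, since its rank is $\dim Z(K\otimes\Lambda)$ and its reduction has dimension $\dim Z(\bar\Lambda)$. So every trace on $\bar\Lambda$ lifts, and we lift the coefficient of $\hat 1$ in $\bar\Lambda/J=k_\alpha E$. This proves the claim. Applying $\eps$ to $p^{-1}[x,y]$ gives $C_{1,0}=0$, and hence $[x,y]\in p\JJ$.

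It follows that $(x+y)^p\equiv x^p+y^p$ modulo $p\JJ$. So $P_{1,0}$ defines a $p$-semilinear $E$-invariant map $V\to k$. In case $(\mathrm Z)$ we have $V=[V,E]$, so this map is zero. In case $(\mathrm D)$ the element $x$ acts nilpotently on the reduction of a lattice in $W$. Hence all power sums $s_i$ and elementary symmetric functions $e_i$ of its eigenvalues, for $i\geq1$, lie in $p\OO$. Newton's identity
\[
s_p=\sum_{i=1}^{p-1}(-1)^{i-1}e_is_{p-i}+(-1)^{p-1}p\,e_p
\]
shows that $\eps(x^p)\in p^2\OO$, and again $P_{1,0}=0$.
\end{proof}
\end{lemma}

We filter a lift $\Lambda$ by the ideals
\[
F^n=\sum_{(p-1)i+j\geq n}p^i\JJ^j .
\]
They do not depend on a frame, they define the $p$-adic topology, and $F^n$ reduces to $J^n$. The associated graded ring $\gr\Lambda$ is a $k[\pi]$-algebra, where $\pi$ is the class of $p$ in degree $p-1$.

\begin{lemma}\label{lemma_gr}
Suppose that a frame of $\Lambda$ satisfies \eqref{eq_low}. Then $F^n$ is spanned over $\OO$ by the $p^ix^a\hat g$ with $(p-1)i+|a|\geq n$. In particular, $\gr\Lambda$ is free over $k[\pi]$ on the standard monomials, and $\gr\Lambda/(\pi)=\bar\Lambda$.
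\begin{proof}
The ring $\gr\Lambda$ is generated by $\pi$, $V$ and $k_\alpha E$. By \eqref{eq_low}, modulo $\pi$ the elements of $V$ commute and have $p$-th power zero. So the standard monomials span $\gr\Lambda/(\pi)$, and hence span $\gr\Lambda$ over $k[\pi]$. If $\tilde F^n$ is the span in the statement, this says that $F^n=\tilde F^n+F^m$ for all $m\geq n$. Since $F^m\subseteq\tilde F^n$ for large $m$, we get $F^n=\tilde F^n$. The other assertions follow because the standard monomials are a basis of $\Lambda$.
\end{proof}
\end{lemma}

\begin{defi}
Let $\ell:V\to V$ be an $E$-equivariant $p$-semilinear bijection. A lift $\Lambda$ is \emph{of type $\ell$} if it has a frame satisfying \eqref{eq_low} such that $[x,y]=0$ and $x^p=\pi\ell(x)$ in $\gr\Lambda$ for all $x,y\in V$. In that case Lemma~\ref{lemma_gr} gives
\[
\gr\Lambda=\bigoplus_{g\in E}\RR_\ell\cdot\hat g,\qquad\text{where }\ \RR_\ell=\big(k[\pi]\otimes S(V)\big)\big/\big(x^p-\pi\ell(x)\mid x\in V\big).
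\]
\end{defi}

\begin{prop}\label{prop_type}
Every admissible lift is of type $\ell$ for some $\ell$.
\begin{proof}
Put $\GG=\gr\Lambda$ and $U=\GG/(\pi-1)$. The standard monomials are a basis of $U$, and filtering $U$ by their degree gives the graded algebra $\bar\Lambda$. Each homogeneous component of $\GG$ embeds in $U$, so homogeneous relations in $\GG$ can be checked in $U$.

\emph{Step 1: $U$ is semisimple.} Let $K'$ be a finite extension of $K$ which splits $K\otimes\Lambda$ and contains an element $\varpi$ with $\varpi^{p-1}=p$. Let $\OO'$ be its valuation ring and $k'$ its residue field. Then
\[
\Lambda'=\sum_n\varpi^{-n}\OO'F^n
\]
is an $\OO'$-order with basis $\varpi^{-|a|}x^a\hat g$, and its reduction is $k'\otimes U$.

Let $T_u$ be as in $(\mathrm S_d)$. Since $|a|\leq(p-1)d$, the form $p^dT_u$ is integral on $\Lambda'$. The average of $|a|$ over the basis is $(p-1)d/2$. Hence the Gram determinant of $p^dT_u$ on $\Lambda'$ equals that of $T_u$ on $\Lambda$, which is a unit. So $\Lambda'$ is self-dual with respect to $p^dT_u$. All $p^du_\chi$ are integral, so $p^dT_u$ is also integral on any maximal order containing $\Lambda'$. This maximal order then lies in the dual of $\Lambda'$, and so equals $\Lambda'$. Thus $\Lambda'$ is a product of matrix rings over $\OO'$, and $U$ is semisimple.

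\emph{Step 2: for a suitable frame, $V$ is a restricted Lie subalgebra of $U$.} If $p$ is odd, then Lemma~\ref{lemma_low} gives $[x,y]=0$ and $x^p\in V$ in $U$, for any frame.

Let $p=2$. Now $\pi$ has degree one, and \eqref{eq_low} says that in $U$
\[
x^2=\sum_{g\in E}\big(Q_g(x)+c_g(x)\big)\hat g\qquad(x\in V)
\]
for quadratic maps $Q_g:V\to V$ and $c_g:V\to k$. Given an equivariant linear map $b:V\to k_\alpha E$, we may lift it equivariantly to $\hat b:\hat V\to\OO_\alpha E$ and change the frame by $x\mapsto x+2\hat b(x)$. In $U$ this replaces $x$ by $x+b(x)$.

Fix $g\neq1$ and write $x'=x-{}^gx$. The algebra $kD$ is the exterior algebra of $V$, and the degree two part of $[x,x^2]=0$ gives $x'\wedge Q_g(x)=0$. This also holds over $\bar k$, so it is a polynomial identity. The linear map $x\mapsto x'$ has rank at least two, because $g$ acts without non-zero fixed points on the $\F_2$-space $[D,g]\neq0$. Unique factorization of polynomials now gives $Q_g(x)=b_g(x)x'$ for a unique linear form $b_g$. By uniqueness, $b=\sum_{g\neq1}b_g\hat g$ is equivariant. Since
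\[
(x+b(x))^2=x^2+\sum_{g\neq1}b_g(x)x'\hat g+b(x)^2,
\]
after changing the frame by $b$ we have $Q_g=0$ for all $g\neq1$. Polarization then gives $[V,V]\subseteq V+k_\alpha E$. So the component of $[x,x^2]=0$ in $V\hat g$ reads $c_g(x)x'=0$ for $g\neq1$, whence $c_g=0$. Thus all squares and commutators of elements of $V$ lie in $V+k$.

Next we find a trace $\tau:U\to k$ with $\tau(1)=1$. The algebra $U$ is the reduction of the $\OO$-order $\sum_n2^{-n}F^n$. In case $(\mathrm D)$ it therefore has a module of odd dimension, and we let $\tau$ be the character of this module. In case $(\mathrm Z)$ consider the graded $k[\pi]$-module $\GG/[\GG,\GG]$. It is generated by $\dim Z(\bar\Lambda)$ elements, and its rank is $\dim U/[U,U]\geq\dim Z(K\otimes\Lambda)$. So it is free. The class of $1$ is non-zero modulo $\pi$ and is homogeneous, so it is non-zero in $U/[U,U]$. Hence $\tau$ exists.

A trace is $E$-invariant, so we may change the frame by $b=\tau|_V$. Then $\tau(V)=0$, and hence $[V,V]\subseteq V$. The map $x\mapsto\tau(x^2)$ on $V$ is $2$-semilinear and $E$-invariant, so it vanishes in case $(\mathrm Z)$. In case $(\mathrm D)$ it vanishes because $\tau(x^2)=\tau(x)^2$ for a character. So $x^2\in V$ for all $x\in V$.

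\emph{Step 3.} The subalgebra $U_1$ generated by $V$ is a quotient of the restricted enveloping algebra of $V$. It has dimension at least $p^d$, so it is equal to that algebra, and $U=\bigoplus_gU_1\hat g$. The radical of $U_1$ is $E$-stable and hence generates a nilpotent ideal of $U$. By Step~1, $U_1$ is semisimple. Hochschild's theorem \cite{Hoch} states that a finite-dimensional restricted Lie algebra with semisimple restricted enveloping algebra is abelian and is spanned by the image of its $p$-map. So $V$ is abelian, and its $p$-map $\ell$ is bijective because $k$ is perfect.
\end{proof}
\end{prop}

The next two lemmas control the obstructions to extending an isomorphism of graded rings. For $g\in E$ let $A_g$ be the subalgebra of $kD$ generated by $V^g$. If $\gamma$ is a Hochschild $2$-cocycle of the $k[\pi]$-algebra $\RR_\ell$ with values in $\RR_\ell\hat g$, we put
\begin{equation}\label{eq_omega}
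\omega_\gamma(x)=\sum_{i=1}^{p-1}\gamma(x^i,x)\cdot x^{p-1-i}\bmod\pi\ \in\ kD\cdot\hat g\qquad(x\in V).
\end{equation}

\begin{lemma}\label{lemma_hh}
Let $k$ be algebraically closed. If $t(a\hat g^{-1}\omega_\gamma(x))=0$ for all $x\in V^g$ and $a\in A_g$, then $\gamma$ is a coboundary.
\begin{proof}
The fixed vectors of $\ell$ are an $E$-stable $\F_p$-form of $V$. Choose $\ell$-fixed bases $v_1,\ldots,v_r$ of $V^g$ and $y_1,\ldots,y_m$ of $[V,g]$. They give a decomposition
\[
\RR_\ell=R_1\otimes\cdots\otimes R_r\otimes R'
\]
over $k[\pi]$, where $R_i=k[\pi][v_i]/(v_i^p-\pi v_i)$ and $R'$ is generated by the $y_j$. Accordingly $\RR_\ell\hat g=R_1\otimes\cdots\otimes R_r\otimes R'\hat g$ as a bimodule.

The elements $y_j\otimes1-1\otimes y_j$ generate a subalgebra $T\cong R'$ of $R'\otimes R'$, and $R'\otimes R'=T\otimes(1\otimes R')$. Hence $\HH^*(R',R'\hat g)=\Ext_T^*(k[\pi],R'\hat g)$. The generators of $T$ act on $R'\hat g$ as multiplication by the $y_j-{}^gy_j$. These form another $\ell$-fixed basis of $[V,g]$, so $R'\hat g$ is free of rank one over $T$. For one variable $y$, the relevant cochain complex has differentials $y$, $y^{p-1}-\pi$, $y,\ldots$ and is exact in positive degrees. It follows that $\HH^*(R',R'\hat g)$ is concentrated in degree zero. There it is free over $k[\pi]$ on $z\hat g$, where $z=\prod_j(y_j^{p-1}-\pi)$.

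The derivative of $v_i^p-\pi v_i$ is $-\pi$. So the periodic resolution gives $\HH^0(R_i)=R_i$, $\HH^1(R_i)=0$ and $\HH^2(R_i)=R_i/\pi R_i$. The K\"unneth formula has no torsion terms in degree two, and yields
\[
\HH^2(\RR_\ell,\RR_\ell\hat g)\cong\bigoplus_{i=1}^rA_g\cdot\bar z\hat g ,
\]
where $\bar z$ is the image of $z$ in $kD$. The $i$-th coordinate of a class is its restriction to $\HH^2(R_i,\RR_\ell\hat g)=kD\cdot\hat g$. This restriction is the value of $v_i^p-\pi v_i$ in the square-zero extension defined by $\gamma$, taken modulo $\pi$, which is $\omega_\gamma(v_i)$.

Write $\omega_\gamma(v_i)=a_i\bar z\hat g$ with $a_i\in A_g$. The hypothesis says that $t(aa_i\bar z)=0$ for all $a\in A_g$. The pairing $(a,a')\mapsto t(aa'\bar z)$ on $A_g$ is non-degenerate, so all $a_i$ vanish.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma_key}
Let $k$ be algebraically closed, let $g\in E$, and let $x\in V^g$ be a vector whose stabilizer $H$ in $E$ acts trivially on $V^g$. Let $y\in x+J^2$ commute with $\hat g$. Suppose that $y^p\in J^n$, and let $\omega$ be the component of $y^p$ of degree $n$. Then $t(a\hat g^{-1}\omega)=0$ for all $a\in A_g$.
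\begin{proof}
Write $\bar\Lambda=\bar\Lambda_H\oplus M$, where $\bar\Lambda_H=\bigoplus_{h\in H}kD\hat h$ and $M=\bigoplus_{h\notin H}kD\hat h$. Both summands are stable under conjugation by $\hat g$, and $A_g$ is central in $\bar\Lambda_H$. For $h\notin H$ the operator $\ad(x)$ acts on $kD\hat h$ as multiplication by the non-zero vector $x-{}^hx$. So on $M$ the kernel of $\ad(x)^{p-1}$ is the image of $\ad(x)$.

Write $y=x+w+m$ with $w\in J^2\cap\bar\Lambda_H$ and $m\in J^j\cap M$, where $j\geq2$. Let $m_j$ be the component of $m$ of degree $j$. We have $(x+w)^p=w^p$, and the terms of $y^p$ involving $m$ more than once lie in $J^{2j+p-2}\subseteq J^{j+p}$. Hence
\begin{equation}\label{eq_power}
y^p\equiv w^p+\ad(x)^{p-1}m_j\mod J^{j+p}.
\end{equation}
Suppose that $j+p-1<n$. Projecting \eqref{eq_power} to $M$ gives $\ad(x)^{p-1}m_j=0$. So $m_j=[x,b]$ for some $b\in M$ of degree $j-1$. By averaging we may assume that $b$ commutes with $\hat g$. Now
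\[
(1+b)\,y\,(1+b)^{-1}\equiv y-m_j\mod J^{j+1}.
\]
Replacing $y$ by this conjugate preserves the hypotheses and $\omega$, and allows us to increase $j$. We may therefore assume that $j+p-1\geq n$.

We may take $a$ to be homogeneous of degree $(p-1)d-n$, as other degrees contribute zero. Then the form $t(a\hat g^{-1}\,\cdot\,)$ vanishes on $M$ and on $J^{n+1}$, so by \eqref{eq_power}
\[
t(a\hat g^{-1}\omega)=t(a\hat g^{-1}w^p).
\]
The algebra $k[\hat g]$ is a product of copies of $k$, so $\hat g^{-1}=c^p$ for some $c\in k[\hat g]$. As $w$ commutes with $\hat g$, we get $\hat g^{-1}w^p=(cw)^p$, with $cw$ in the radical of $\bar\Lambda_H$. Since $a$ is central, $t(a\,\cdot\,)$ is a trace on $\bar\Lambda_H$. It is therefore enough to show that $r^p\in[\bar\Lambda_H,\bar\Lambda_H]$ for every $r$ in the radical of $\bar\Lambda_H$.

The $p$-th power map is well-defined and additive modulo commutators. So we may assume that $r=r_0\hat h$, with $r_0$ in the radical of $kD$. Averaging $r_0$ over $\langle h\rangle$ changes $r$ by commutators, so we may also assume that $r_0$ commutes with $\hat h$. Then $r^p=r_0^p\hat h^p=0$.
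\end{proof}
\end{lemma}

\begin{prop}\label{prop_rigid}
Two lifts $\Lambda_1$ and $\Lambda_2$ of the same type $\ell$ define the same element of $\Lifts(\bar\Lambda)$.
\begin{proof}
Fix frames exhibiting the type, and use them to identify $\gr\Lambda_1$ and $\gr\Lambda_2$ with one ring $\GG=\bigoplus_g\RR\hat g$, where $\RR=\RR_\ell$. Let $\eta:\GG\to\GG$ be a $k[\pi]$-linear homomorphism of $k_\alpha E$-bimodules which is homogeneous of degree $s$. Then $\eta$ is induced by a homomorphism of $\OO_\alpha E$-bimodules $\hat\eta:\Lambda_1\to\Lambda_2$ with $\hat\eta(F^i)\subseteq F^{i+s}$. To find $\hat\eta$, lift $\eta$ on the standard monomials and average over $E\times E$.

By an \emph{approximation of order $s$} we mean a filtration-preserving homomorphism of $\OO_\alpha E$-bimodules $\psi:\Lambda_1\to\Lambda_2$ which induces the identity on $\GG$ and satisfies
\[
\partial\psi(a,b):=\psi(a)\psi(b)-\psi(ab)\in F^{i+j+s}\qquad(a\in F^i,\ b\in F^j).
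\]
Lifting the identity of $\GG$ gives an approximation of order $1$. Let $\psi$ be one of order $s\geq1$. Then $\partial\psi$ induces a $k[\pi]$-bilinear map $\gamma:\GG\times\GG\to\GG$ of degree $s$, which is a Hochschild cocycle by associativity. It is balanced over $k_\alpha E$ and is a bimodule map. So it is determined by its restriction to $\RR\times\RR$, which is $E$-equivariant. Write this restriction as $\sum_g\gamma_g$, where $\gamma_g$ takes values in $\RR\hat g$.

We claim that each $\gamma_g$ is a coboundary. This can be checked after extending scalars to $\bar k$, which we do for this paragraph. Let $\bar\psi:\bar\Lambda\to\bar\Lambda$ be the reduction of $\psi$. Take $x\in V^g$ and put $y=\bar\psi(x)$. Then $y\in x+J^2$, and $y$ commutes with $\hat g$. Since $x^p=0$, a telescoping sum gives
\[
y^p=\sum_{i=1}^{p-1}\partial\bar\psi(x^i,x)\cdot y^{p-1-i}.
\]
So $y^p\in J^{p+s}$, and by \eqref{eq_omega} its component of degree $p+s$ is $\sum_h\omega_{\gamma_h}(x)$. Outside a finite union of proper subspaces of $V^g$, the stabilizer of $x$ acts trivially on $V^g$. For such $x$, Lemma~\ref{lemma_key} gives
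\[
t(a\hat g^{-1}\omega_{\gamma_g}(x))=0\qquad\text{for all }a\in A_g .
\]
The left hand side is polynomial in $x$, so this holds for all $x\in V^g$. The claim follows from Lemma~\ref{lemma_hh}.

Thus $\gamma|_{\RR\times\RR}$ is the coboundary of a $k[\pi]$-linear map $\eta:\RR\to\GG$. We may take $\eta$ to be homogeneous of degree $s$ and, by averaging, $E$-equivariant. Setting $\eta(r\hat g)=\eta(r)\hat g$ extends it to a bimodule endomorphism of $\GG$ with
\[
\gamma(a,b)=a\eta(b)-\eta(ab)+\eta(a)b\qquad(a,b\in\GG).
\]
Then $\psi-\hat\eta$ is an approximation of order $s+1$.

The resulting sequence of approximations converges to a multiplicative map $\Lambda_1\to\Lambda_2$. This map induces the identity on $\GG$, so it is an isomorphism. Its reduction is an automorphism $\beta$ of $\bar\Lambda$ with $(\beta-\mathrm{id})J^n\subseteq J^{n+1}$ for all $n\geq0$. For $c\in\bar k^\times$ let $\sigma_c$ multiply the component of degree $n$ by $c^n$. The map $c\mapsto\sigma_c\beta\sigma_c^{-1}$ extends to a morphism from the affine line to $\Aut_{\bar k}(\bar k\otimes\bar\Lambda)$, with value $\mathrm{id}$ at $0$ and $\beta$ at $1$. So Theorem~\ref{thm_transfer}(ii) applies to $\beta$.
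\end{proof}
\end{prop}

\begin{thm}\label{thm_local}
Let $k$ be algebraically closed. Then the admissible lifts of $k_\alpha[D\rtimes E]$ form a single element of $\Lifts(k_\alpha[D\rtimes E])$, represented by $\OO_\alpha[D\rtimes E]$.
\begin{proof}
The order $\OO_\alpha[D\rtimes E]$ is a block, with defect group $D$, of $D\rtimes\tilde E$ for a central $p'$-extension $\tilde E$ of $E$. So it is admissible by Remark~\ref{rem_blocks}.

By Proposition~\ref{prop_type}, two admissible lifts have types $\ell_1$ and $\ell_2$. The fixed spaces of $\ell_1$ and $\ell_2$ are $\F_pE$-forms of $V$, so they are isomorphic by the Noether--Deuring theorem. Hence $\ell_2=c\,\ell_1c^{-1}$ for some $c\in\Aut_{kE}(V)$. The group $\Aut_{kE}(V)$ is connected and acts on $\bar\Lambda$ by graded automorphisms. Composing the reduction map of the first lift with $c$ therefore does not change its class, by Theorem~\ref{thm_transfer}(ii), and it changes its type to $\ell_2$. Now apply Proposition~\ref{prop_rigid}.
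\end{proof}
\end{thm}

\section{Transfer to blocks of finite groups}

In this section $k$ is algebraically closed. By K\"ulshammer's theorem \cite{Kuel}, a block over $k$ with normal defect group $D$ and inertial quotient $E$ is Morita equivalent to $k_\alpha[D\rtimes E]$ for some $\alpha$. So Theorem~\ref{thm_local} applies to all such blocks with $D$ elementary abelian.

\begin{thm}[Unique lifting]\label{thm_main}
Let $\bar\Gamma$ be a finite-dimensional $k$-algebra which is derived equivalent to a block with normal elementary abelian defect group $D$ of order $p^d$ and inertial quotient $E$.
\begin{enumerate}
\item Up to isomorphism there is exactly one $\OO$-order $\Gamma$ with $k\otimes\Gamma\cong\bar\Gamma$ satisfying $(\mathrm S_d)$ and $(\mathrm D)$.
\item If $C_D(E)=1$, then $\Gamma$ is also the only such order satisfying $(\mathrm S_d)$ and $(\mathrm Z)$.
\item If $\bar\Gamma$ is derived equivalent to $k_\alpha[D\rtimes E]$, then $\Gamma$ is derived equivalent to $\OO_\alpha[D\rtimes E]$.
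\end{enumerate}
\begin{proof}
Choose $\alpha$ such that $\bar\Gamma$ is derived equivalent to $\bar\Lambda=k_\alpha[D\rtimes E]$. By Lemma~\ref{lemma_invariant}, the bijection $\Lifts(\bar\Lambda)\to\Lifts(\bar\Gamma)$ of Theorem~\ref{thm_transfer}(i) preserves each of the three conditions in both directions. The order $\OO_\alpha[D\rtimes E]$ satisfies all three, and the assertions follow from Theorem~\ref{thm_local}.
\end{proof}
\end{thm}

In the following corollaries $\OO'$ is any complete discrete valuation ring of characteristic zero with residue field $k$. It may be ramified.

\begin{corollary}\label{cor_blocks}
Let $B$ and $B'$ be blocks of finite groups over $\OO'$. Assume that $k\otimes B$ is derived equivalent to a block with normal elementary abelian defect group. If $k\otimes B$ and $k\otimes B'$ are isomorphic, Morita equivalent or derived equivalent, then $B$ and $B'$ are isomorphic, Morita equivalent or derived equivalent, respectively.
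\begin{proof}
The ring $\OO'$ contains $\OO$, and all block idempotents are defined over $\OO$. So we may assume that $\OO'=\OO$. Both reductions are derived equivalent to the same algebra $k_\alpha[D\rtimes E]$, with $|D|=p^d$ say. The order of a defect group is the largest elementary divisor of the Cartan matrix, which is a derived invariant. Hence $B$ and $B'$ have defect $d$, and they satisfy $(\mathrm S_d)$ and $(\mathrm D)$ by Remark~\ref{rem_blocks}.

The statement on isomorphism is now Theorem~\ref{thm_main}(1). The statement on Morita equivalence follows by applying that result to the basic orders of $B$ and $B'$. The statement on derived equivalence follows from Theorem~\ref{thm_main}(3).
\end{proof}
\end{corollary}

\begin{corollary}\label{cor_broue}
Let $B$ be a block over $\OO'$ with elementary abelian defect group, and let $b$ be its Brauer correspondent. Then $B$ and $b$ are derived equivalent if and only if $k\otimes B$ and $k\otimes b$ are derived equivalent.
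\begin{proof}
A derived equivalence over $\OO'$ reduces to one over $k$. For the converse, apply Corollary~\ref{cor_blocks} with $B'=b$.
\end{proof}
\end{corollary}

\section{The group $\SL_2(p^f)$ over smaller fields}

Propositions~\ref{prop_type} and \ref{prop_rigid} hold over any perfect field. We use this to strengthen Theorem~\ref{thm_eisele} for $p^f\geq4$. The splitting hypothesis disappears, the valuations only need to be bounded, and the order does not depend on $u$.

\begin{corollary}\label{cor_sl2}
Let $q=p^f\geq4$, let $k\supseteq\F_q$ be perfect, and let $\bar B$ be a block of $k\SL_2(q)$ of maximal defect. Let $\Gamma$ and $\Gamma'$ be orders reducing to $\bar B$ which satisfy $(\mathrm S_f)$ and $(\mathrm Z)$. If $p=2$, then $\Gamma\cong\Gamma'$. If $p$ is odd, then $\Gamma\cong\Gamma'$ if and only if $Z(K\otimes\Gamma)\cong Z(K\otimes\Gamma')$.
\begin{proof}
Let $D=(\F_q,+)$, and let $E$ be the group of squares in $\F_q^\times$, acting by multiplication. Then $C_D(E)=1$. The Brauer correspondent of $\bar B$ is isomorphic to $\bar\Lambda=k[D\rtimes E]$, and it is derived equivalent to $\bar B$ over $k$ by \cite[Theorem 1.1]{HLZ}. By Theorem~\ref{thm_transfer}(i) and Lemma~\ref{lemma_invariant}, it suffices to show that two admissible lifts of $\bar\Lambda$ define the same element of $\Lifts(\bar\Lambda)$. For odd $p$ we may assume here that their $K$-spans have isomorphic centres.

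Let $\theta:E\to k^\times$ be the inclusion. The space $V$ has a basis $(x_i)_{i\in\Z/f\Z}$ such that $E$ acts on $x_i$ by $\theta^{p^i}$. These characters are distinct, as $E$ lies in no proper subfield of $\F_q$. So any type has the form $\ell(x_i)=a_ix_{i+1}$ with $a_i\in k^\times$. Writing $[\,\cdot\,]$ for Teichm\"uller representatives, a lift of this type is
\[
\Lambda_a=R_a\rtimes E,\qquad R_a=\OO[x_i\mid i\in\Z/f\Z]\big/\big(x_i^p-p[a_i]x_{i+1}\big).
\]
(Relations of this shape are familiar from Raynaud's group schemes \cite{Ray}.) By Propositions~\ref{prop_type} and \ref{prop_rigid}, it remains to compare $\Lambda_a$ and $\Lambda_{a'}$.

Let $e_i$ be the standard basis of $\Z^f$, and put $\theta^n=\theta^{\sum n_ip^i}$ for $n\in\Z^f$. Let $L$ be the kernel of $n\mapsto\theta^n$. It has index $|E|$, and it contains the lattice $L_0$ of index $q-1$ with basis $r_i=pe_i-e_{i+1}$. For each character $\chi$ of $E$ let $\eps_\chi\in\OO E$ be its idempotent, and choose $n_\chi$ with $\theta^{n_\chi}=\chi$. For $b\in\Hom(L,k^\times)$ the formula
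\[
x^n\eps_\chi\longmapsto\big[b(n+n_\chi-n_{\chi\theta^n})\big]\cdot x^n\eps_\chi
\]
defines an automorphism of $\OO[x_i]\rtimes E$. It induces an isomorphism $\Lambda_a\to\Lambda_{a'}$ if $b(r_i)=a_i/a_i'$ for all $i$. The reduction of this isomorphism comes from an action of the torus $\Hom(L,\mathbb G_m)$ on $\bar\Lambda$. By Theorem~\ref{thm_transfer}(ii), we are therefore done once the homomorphism $r_i\mapsto a_i/a_i'$ extends from $L_0$ to $L$.

If $p=2$, then $L=L_0$. If $p$ is odd, then $L=L_0+\Z n$ with $n=\frac{p-1}{2}\sum e_i$, and $2n=\sum r_i$. So the extension exists if $\prod a_i/a_i'$ is a square in $k$. Now $R_a$ has $q$ points over $\bar K$. One is the origin, and the others form two free $E$-orbits. These orbits are separated by the $E$-invariant function $x^n$, whose square on them is $p^f\prod[a_i]$. Hence
\[
Z(K\otimes\Lambda_a)\cong K^{|E|}\times K[X]\big/\big(X^2-p^f\textstyle\prod[a_i]\big).
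\]
This algebra determines $\prod a_i$ modulo squares, which completes the proof.
\end{proof}
\end{corollary}

\section{Limits of unique lifting}\label{sec_limits}

Let $k$ be algebraically closed. We show that none of the hypotheses of Theorem~\ref{thm_main} can simply be omitted. Recall that if $h$ is monic and separable over $K$, then $\OO[x]/(h)$ is self-dual with respect to $T_u$ for $u=1/h'(x)$.

\begin{remark}\leavevmode
\begin{enumerate}
\item The order $\OO[x]/(x^p-p^2x)$ lifts $kC_p$ and satisfies $(\mathrm D)$ and $(\mathrm Z)$. It has $\nu_p(u_\chi)=-2$ for all $\chi$, so it is not isomorphic to $\OO C_p$. Thus the bound in $(\mathrm S_d)$ cannot be relaxed to $-d-1$.
\item The order $\OO[x]/(x^p+px+p)$ lifts $kC_p$ and satisfies $(\mathrm S_1)$ and $(\mathrm Z)$, but it is a domain. So $(\mathrm Z)$ cannot replace $(\mathrm D)$ in general when $C_D(E)\neq1$.
\item Let $p=2$ and let $z$ be the central involution of $\SL_2(3)$. Then $\OO\SL_2(3)/(z+1)$ lifts $kA_4$ and satisfies $(\mathrm S_2)$, but its $K$-span has only three simple modules. So $(\mathrm S_d)$ alone is not enough, even when $C_D(E)=1$.
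\item Let $D=C_{p^n}\times D'$ be an abelian group of order $p^d$, with $n\geq2$. Then $\OO[x]/(x^{p^n}-px)\otimes\OO D'$ lifts $kD$ and satisfies $(\mathrm S_d)$, $(\mathrm D)$ and $(\mathrm Z)$. It has $\nu_p(u_\chi)=-d+n-1$, so it is not isomorphic to $\OO D$. Thus Theorem~\ref{thm_main} fails for every abelian $p$-group which is not elementary abelian.
\end{enumerate}
\end{remark}

The last failure cannot in general be repaired by prescribing $A$ and $u$ as in Theorem~\ref{thm_eisele}.

\begin{prop}
Let $D=C_{p^2}\times C_p^3$. There is a full order $R\subset KD$ with $k\otimes R\cong kD$ which satisfies $(\mathrm D)$, is self-dual with respect to $T_{1/|D|}$, and is not isomorphic to $\OO D$.
\begin{proof}
Let $D'=C_p^3$, let $z\in\OO D'$ be the sum of the elements of $D'$, and put
\[
R=\OO D'[X]\big/\big(X^{p^2}-1-pz\big).
\]
Then $k\otimes R\cong kD$. In the Wedderburn components of $KD'$ the element $1+pz$ takes the values $1$ and $1+p^4$, both of which are $p^2$-th powers in $\Z_p$. Hence $K\otimes R\cong KD$. In particular $R$ has a representation of degree one over $K$, which gives $(\mathrm D)$. The form $T_{1/|D|}$ is the coefficient of $1$ with respect to the basis $\{gX^i\mid g\in D',\ 0\leq i<p^2\}$. Its reduction is the usual symmetrizing form of $kD$, so $R$ is self-dual.

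Let $D^p$ be the subgroup of $p$-th powers. For $y\in\OO D$ we have $y^p\in\OO[D^p]+p\,\OO D$, and hence $y^{p^2}\in\OO[D^p]+p^2\OO D$. So if $y^{p^2}\equiv1$ modulo $p$, then the reduction of $(y^{p^2}-1)/p$ lies in $k[D^p]$, which is the set of $p$-th powers in $kD$. In $R$ we have $(X^{p^2}-1)/p=z$, whose reduction is not a $p$-th power. Thus $R\not\cong\OO D$.
\end{proof}
\end{prop}

These examples are orders, and we do not claim that they arise from blocks. They leave open whether Corollaries~\ref{cor_blocks} and \ref{cor_broue} hold for all abelian defect groups, but they show that a proof would need properties of blocks beyond those used here.

\end{document}
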